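\documentclass[11pt,fleqn]{amsart}
\usepackage[paper=a4paper]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\emph{(\roman*)}}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\II{\mathbb I}
\newcommand\VV{\mathbb V}
\newcommand\PP{\mathbb P}
\newcommand\Sch{\mathbb S}
\newcommand\gl{\mathfrak{gl}}
\renewcommand\sl{\mathfrak{sl}}
\newcommand\lie[1]{\mathfrak{#1}}
\newcommand\interval[1]{\llbracket{#1}\rrbracket}
\newcommand\bL{\mathbf L}
\newcommand\bM{\mathbf M}
\newcommand\bN{\mathbf N}
\newcommand\bD{\mathbf D}
\newcommand\bF{\mathbf F}
\newcommand\bd{\mathbf d}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\pol{\mathrm{pol}}
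\newcommand\sm{\mathrm{sm}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Gr{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Fock Modules and Multiple Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the tensor category of $\gl(\infty)$-modules generated by the Fock modules, the defining representation and the integrable one-dimensional modules. It contains every simple integrable highest weight module with bounded highest weight. Our main result is a localization theorem, which identifies its objects with equivariant sheaves on products of finite-dimensional Grassmannians and preserves all $\Ext$ groups. It follows that finitely generated objects are noetherian and that simple objects are highest weight modules. For a tensor product of any number of simple objects we describe the whole lattice of submodules geometrically, and we give an explicit decomposition into indecomposable summands. The localization theorem also holds for $\lie o(\infty)$ and $\lie{sp}(\infty)$.
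\end{abstract}

\maketitle

\section{Introduction}

For $\gl(n)$, the Littlewood--Richardson rule determines a tensor product of simple finite-dimensional modules up to isomorphism. For $\gl(\infty)$ multiplicities say much less, because a tensor product of simple integrable modules is rarely semisimple and may have no simple submodule. One would like to know its submodules, its direct summands, and the abelian category in which it lives.

This is well understood for the tensor powers of $\VV\oplus\VV_*$, the sum of the two defining representations \cite{PS,DPS,SS1}. Much less is known once Fock modules are allowed. Serganova \cite{Se} described the product of a Fock module with its dual by means of Deligne categories. Penkov and Zadunaisky \cite{PZ} treated products $\bL(\lambda)\otimes\bF$ of a simple integrable highest weight module with a weight multiplicity-free one. Under a hypothesis on $\bF$, they found the simple constituents and their linkage, and proved that the product is semisimple or indecomposable. They point to tensor categories of integrable modules as the next object of study. The modules that arise in \cite{HPS,Se} satisfy a large annihilator condition for a block diagonal subalgebra, and categories defined by this condition have been studied under finite length or nilpotency hypotheses in \cite{HPS,Za}.

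In this paper we describe the category of \emph{all} integrable weight modules with such large annihilators. We prove that it is assembled from categories of $\GL(k)$-equivariant quasi-coherent sheaves on the projective varieties
\[
Y=\Gr(d_1,\CC^k)\times\dots\times\Gr(d_r,\CC^k).
\]
Here $r$ is the number of blocks, $k$ bounds the weights, and $d_s$ is the eventual value of the weights on the $s$-th block. As the blocks vary, these modules form exactly the tensor category generated by the Fock modules, $\VV$ and the integrable one-dimensional modules.

The equivalence shows that finitely generated objects are noetherian, although the enveloping algebra of $\gl(\infty)$ is not, and that their $\Ext$ groups are finite dimensional. Simple objects live on the closed orbit of $Y$ and are highest weight modules. A tensor product of simple objects is the direct image of a homogeneous sheaf on a single orbit, and this determines all of its submodules. The geometry cannot be avoided: the submodules of a product of $r$ complementary Fock modules correspond to the $\GL(r)$-stable closed subschemes of $(\PP^{r-1})^r$. The direct sum decomposition, on the other hand, is very simple. The indecomposable summands are obtained by applying the classical Littlewood--Richardson rule to certain ``thin'' factors and Schur functors to the other factors.

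The method is to apply skew Howe duality to each term of an exhaustion of a module. The transition maps become the multiplication of a graded module over a tensor algebra, and the large annihilator condition becomes the commutation and Pl\"ucker relations. Several earlier ideas are related to this. Hennig and Sierra \cite{HS} describe representations of diagonal Lie algebras by graded modules modulo torsion over path algebras. Sam and Snowden \cite{SS2} use sheaves on Grassmannians to study twisted commutative algebras. When $Y$ is a point our equivalence is the familiar duality on fermionic Fock spaces, see \cite{Wa}, and for $r=1$ it is a form of the description of tensor modules in \cite{DPS,SS1}.

Our results on tensor products concern bounded highest weights, so they do not contain the results of \cite{PZ} for unbounded $\lambda$. Some restriction is necessary: we observe in \ref{ex:non} that every simple integrable weight module is a quotient of some $\bL(\lambda)\otimes\bL(\mu)$.

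Section 2 fixes notation. Section 3 states the results and gives examples. Section 4 translates transition maps into graded modules, and section 5 passes to sheaves. Section 6 computes endomorphisms of tensor products. The main theorems are proved in section 7.

\section{Notation and Background}

\subsection{The Lie algebra $\gl(\infty)$}
We work over $\CC$ and write $\interval r=\{1,\dots,r\}$. Let $\II$ be a countably infinite set, $\VV$ the space with basis $(e_i)_{i\in\II}$, and $\lie g=\gl(\infty)$ the Lie algebra spanned by the matrix units $E_{ij}$. Weights refer to the diagonal subalgebra and are viewed as functions $\II\to\ZZ$. The indicator function of $J\subset\II$ is $\varepsilon_J$. A module is \emph{integrable} if, for every finite $X\subset\II$, its restriction to $\gl(X)$ comes from a rational $\GL(X)$-module. We write $\cU$ for enveloping algebras and $\Sch_\beta$ for Schur functors.

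For a weight $\lambda$, let $\bL(\lambda)$ be the simple module generated by a vector $v_\lambda$ of weight $\lambda$ with $E_{ij}v_\lambda=0$ whenever $i\ne j$ and $\lambda_i\ge\lambda_j$. These are the simple integrable highest weight modules for all Borel subalgebras containing the diagonal. Two of them are isomorphic exactly when the weights differ by a finitary permutation \cite[\S2.3]{PZ}. Examples are $\VV$, the one-dimensional module $\bD=\bL(\varepsilon_\II)$, and the \emph{Fock modules} $\bigwedge^J\VV=\bL(\varepsilon_J)$, where $J$ and $\II\setminus J$ are infinite. The multiplicity $[\bM:\bL]$ is the supremum of the number of layers isomorphic to $\bL$ in a finite filtration of $\bM$.

\subsection{Large annihilators}
A \emph{block decomposition} is a partition $\II=I_1\sqcup\dots\sqcup I_r$ into infinite sets. Fix one and enumerate each block. Let $X_n$ consist of the first $n$ elements of every block, let $V_n$ be the span of the $e_i$ with $i\in X_n$, and set
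\[
\lie g_n=\gl(X_n),\qquad \lie l_n=\bigoplus_s\gl(I_s\setminus X_n),\qquad
\lie k_n=\bigoplus_s\sl(I_s\setminus X_n).
\]
A module has \emph{large annihilators} if each vector is killed by some $\lie k_n$. Let $\cC$ be the category of integrable weight modules with large annihilators. It is closed under subquotients, direct sums and tensor products, and it is a Grothendieck category.

A weight has \emph{type} $\bd=(d_1,\dots,d_r)$ if it equals $d_s$ at all but finitely many elements of $I_s$, for every $s$. Each weight of a module in $\cC$ has a type, and roots have type $0$. Hence $\cC$ is the product of the subcategories $\cC_\bd$ of modules with weights of type $\bd$. Let $\chi$ be the character $(x_s)\mapsto\sum d_s\operatorname{tr}x_s$ of $\lie l_n$. A module in $\cC_\bd$ is the union over $n$ of its $\chi$-eigenspaces for $\lie l_n$.

If $\lambda$ has type $\bd$ then $\bL(\lambda)\in\cC_\bd$. It is the union of the simple $\lie g_n$-modules $L_n(\lambda)=\cU(\lie g_n)v_\lambda$. Any finite set of bounded weights has types for a suitable block decomposition.

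For $k\ge1$ and $0\le d_s\le k$, let $\cC_\bd^k\subset\cC_\bd$ consist of the modules whose weights take values in $[0,k]$.

\begin{lem}\label{lem:bounded}
If $\bM\in\cC_\bd$ is finitely generated then its weights are uniformly bounded. Thus $\bM\otimes\bD^{\otimes a}\in\cC^k_{\bd+(a,\dots,a)}$ for some $a$ and $k$.
\end{lem}
\begin{proof}
We may assume $\bM$ is generated by a weight vector $v$ with $\lie k_nv=0$. The group generated by the exponentials of the root vectors of $\lie k_n$ fixes $v$ and moves any root vector of $\lie g$ into $\lie g_{n+2}$. So there is a single $e$ with $E_{ij}^ev=0$ for all $i\neq j$.

Fix $i$ and let $\lie a$ be the abelian algebra spanned by the $E_{ij}$ with $j\ne i$. Under $\lie k'=\bigoplus_s\sl(I_s\setminus(X_n\cup\{i\}))$ it is a sum of at most $nr+r$ modules $\lie a_t$, each trivial one-dimensional or a defining representation of one summand of $\lie k'$. The $\lie k'$-module $S^e\lie a_t$ is simple and contains some $E_{ij}^e$, so it kills $v$. Hence $S^{e(nr+r)}\lie a$ kills $v$. By the PBW theorem the eigenvalues of $E_{ii}$ on $\bM$ have an upper bound independent of $i$. The lower bound is symmetric.
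\end{proof}

\subsection{Equivariant sheaves}\label{ss:sheaves}
Let $W$ have basis $w_1,\dots,w_k$, and put
\[
G=\GL(W),\qquad Y=\prod_{s=1}^r\Gr(d_s,W),\qquad Z=\bigotimes_{s=1}^r{\textstyle\bigwedge^{d_s}}W.
\]
A point $y=(W^{(1)},\dots,W^{(r)})\in Y$ determines the line $\ell_y=\bigotimes_s\bigwedge^{d_s}W^{(s)}\subset Z$. This embeds $Y$ in the projective space of lines in $Z$. Let $R=\bigoplus R_t$ be the homogeneous coordinate ring. Then $R_1^*=Z$, and $R_t^*\subset Z^{\otimes t}$ is the sum of the lines $\ell_y^{\otimes t}$.

A \emph{$G$-sheaf} is a $G$-equivariant quasi-coherent sheaf on $Y$, and $\cF|_y$ denotes the fibre of $\cF$ at $y$. A \emph{graded module} is a graded $R$-module $N=\bigoplus_{n\ge0}N_n$ with a compatible rational $G$-action. It is \emph{torsion} if each element is killed by some $R_t$. Put $\Gamma_*\cF=\bigoplus_{n\ge0}H^0(Y,\cF(n))$. We use Serre's theorem in the following form. The functor $N\mapsto\widetilde N$ is exact and kills precisely the torsion modules, $\widetilde{\Gamma_*\cF}=\cF$, and the map $N\to\Gamma_*\widetilde N$ has torsion kernel and cokernel. In particular every $G$-sheaf is the union of its coherent $G$-subsheaves.

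Let $y\in Y$ have stabilizer $H$ and let $A$ be a rational $H$-module. We write $\cJ_y(A)$ for the direct image on $Y$ of the homogeneous sheaf on the orbit $Gy$ with fibre $A$. Then
\begin{equation}\label{eq:adj}
\Hom_G(\cF,\cJ_y(A))=\Hom_H(\cF|_y,A).
\end{equation}
The fibre at $y$ of a nonzero $G$-subsheaf of $\cJ_y(A)$ is a nonzero submodule of $A$.

Let $y_0$ be the point with $W^{(s)}=\langle w_1,\dots,w_{d_s}\rangle$, and let $P$ be its stabilizer. This is the only point fixed by the upper triangular matrices. Hence every nonempty closed $G$-stable subset contains $O_0=Gy_0$, which is the unique closed orbit. Let $\varpi\in\ZZ^k$ be the weight of $\ell_{y_0}$, so that $\varpi_p=\#\{s\mid d_s\ge p\}$. Let $f\in R_1$ be the product of the Pl\"ucker coordinates that do not vanish at $y_0$. It is a lowest weight vector of weight $-\varpi$. The open set $\Omega=\{f\ne0\}$ is an affine space with origin $y_0$, and the weights of its coordinates are positive roots of $G$.

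The associated points of a coherent $G$-sheaf have $G$-stable closures, so they lie in $\Omega$. Therefore, for every $G$-sheaf $\cF$,
\begin{equation}\label{eq:inj}
H^0(Y,\cF)\to\cF(\Omega)\quad\text{is injective.}
\end{equation}

\section{Main statements}

\subsection{The functor $\Gamma$}
Put $\Lambda_n=\bigwedge(V_n\otimes W)$, a module over $\lie g_n$ and $G$. Since $\Lambda_{n+1}=\Lambda_n\otimes(\bigwedge W)^{\otimes r}$, we have $\Lambda_n\otimes Z\subset\Lambda_{n+1}$. Let $(z_b)$ and $(z_b^*)$ be dual bases of $Z$ and $R_1$. For a graded module $N$ define
\[
\Phi(N)=\varinjlim_n\,(\Lambda_n\otimes N_n)^G,
\]
with transition maps $a\otimes x\mapsto\sum_b(a\otimes z_b)\otimes z_b^*x$. This is a $\lie g$-module. For a $G$-sheaf $\cF$ we set $\Gamma(\cF)=\Phi(\Gamma_*\cF)$.

\begin{defn}
A coherent $G$-sheaf $\cF$ is \emph{polynomial} if every weight $\alpha\in\ZZ^k$ of $\cF|_{y_0}$ satisfies $\alpha_p\ge0$ for $p\le\min_sd_s$ and $\alpha_p\le0$ for $p>\max_sd_s$. A $G$-sheaf is polynomial if it is a sum of coherent polynomial subsheaves.
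\end{defn}
The structure sheaf of a $G$-stable closed subscheme is polynomial. If both $0$ and $k$ occur among the $d_s$ then every $G$-sheaf is polynomial.

\subsection{The configuration of a tensor product}\label{ss:config}
Let $\lambda$ have type $\bd$ and values in $[0,k]$. The integers
\[
c_p(\lambda)=\#\{i\in X_n\mid\lambda_i\ge p\}-n\varpi_p\qquad(p\in\interval k)
\]
do not depend on $n\gg0$. Let $\rho(\lambda)$ be the simple $P$-module whose dual has highest weight $c(\lambda)$. The data $k$, $\bd$ and $c(\lambda)$ determine $\bL(\lambda)$ up to isomorphism.

Now let $\lambda^1,\dots,\lambda^m$ be nonconstant bounded weights and
\begin{equation}\label{eq:M}
\bM=\bL(\lambda^1)\otimes\dots\otimes\bL(\lambda^m).
\end{equation}
After twisting by powers of $\bD$ we assume that $\min\lambda^j=0$, and we put $k_j=\max\lambda^j$. Choose a block decomposition for which each $\lambda^j$ has a type $\bd^j$. Let $W_j$, $y_j$ and $P_j$ be the space, base point and parabolic subgroup attached to $(k_j,\bd^j)$ in \ref{ss:sheaves}. Put
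\[
W=\bigoplus_jW_j,\quad \bd=\sum_j\bd^j,\quad y=\bigoplus_jy_j\in Y,\quad
Q=\prod_jP_j,\quad\rho=\boxtimes_j\,\rho(\lambda^j).
\]
The stabilizer $H$ of $y$ in $G=\GL(W)$ contains $Q$.

For $S\subset\interval r$ let $W_{j,S}$ be spanned by those basis vectors $w_p$ of $W_j$ for which $\{s\mid d^j_s\ge p\}=S$. Put $W_S=\bigoplus_jW_{j,S}$ and $\cS_j=\{S\mid W_{j,S}\ne0\}$. Each $\cS_j$ is a chain. The components of $y$ are $W^{(s)}=\bigoplus_{S\ni s}W_S$.

\begin{defn}
The factor $\bL(\lambda^j)$ is \emph{thin of class $S$} if $\cS_j=\{S\}$, and \emph{thick} if $\#\cS_j>1$. The product \eqref{eq:M} is \emph{reduced} if its thin factors have pairwise distinct classes.
\end{defn}
Thus $\bL(\lambda^j)$ is thin when the sets $\{i\mid\lambda^j_i\ge p\}$, $p\in\interval{k_j}$, differ from each other by finite sets. Fock modules are thin, and so are $\Sch_\beta\VV$ and, after a twist, $\Sch_\beta\VV_*$ for $\beta\neq\emptyset$.

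\subsection{The statements}

\begin{thm*}[\textbf A]
The functor $\Gamma$ is exact. It restricts to an equivalence between the Serre subcategory of polynomial $G$-sheaves on $Y$ and $\cC^k_\bd$, under which coherent sheaves correspond to finitely generated modules. For polynomial $\cF,\cG$ and all $i\ge0$,
\[
\Ext^i_\cC(\Gamma\cF,\Gamma\cG)\cong\Ext^i_G(\cF,\cG),
\]
where the right side is computed in the category of all $G$-sheaves.
\end{thm*}

By Lemma \ref{lem:bounded} this accounts for every finitely generated object of $\cC$.

\begin{cor*}[\textbf A]
\begin{enumerate}
\item Finitely generated objects of $\cC$ are noetherian, and $\bigoplus_i\Ext^i_\cC(\bM,\bN)$ is finite dimensional for any two of them.
\item The simple objects of $\cC_\bd$ are the modules $\bL(\lambda)$ with $\lambda$ of type $\bd$.
\item A finitely generated $\lie g$-module lies in $\cC$ for some block decomposition if and only if it is a subquotient of a finite direct sum of tensor products of Fock modules and copies of $\VV$ and $\bD^{-1}$.
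\item The category $\cC$ has countably many indecomposable injectives, up to isomorphism, if and only if $r\le3$.
\end{enumerate}
\end{cor*}

\begin{thm*}[\textbf B]
Let $\bM$ be the tensor product \eqref{eq:M}.
\begin{enumerate}
\item We have $\bM\cong\Gamma(\cJ_y(\Ind_Q^H\rho))$. The lattice of all submodules of $\bM$ is isomorphic to the lattice of polynomial $G$-subsheaves of $\cJ_y(\Ind_Q^H\rho)$.
\item Every simple subquotient of $\bM$ is a module $\bL(\nu)$ with $\nu$ of type $\bd$. For such $\nu$,
\[
[\bM:\bL(\nu)]=\lim_{n\to\infty}[L_n(\lambda^1)\otimes\dots\otimes L_n(\lambda^m):L_n(\nu)].
\]
\item If $\bigcup_j\cS_j$ is a chain then $\bM$ is a union of submodules of finite length. Otherwise $\bM$ has no simple submodule.
\end{enumerate}
\end{thm*}

Let $\Sigma$ be the group of permutations $\pi$ of $\interval m$ with $\bL(\lambda^{\pi(j)})\cong\bL(\lambda^j)$ for all $j$. After identifying isomorphic factors, $\Sigma$ acts on $\bM$.

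\begin{thm*}[\textbf C]
If the product \eqref{eq:M} is reduced then $\End_{\lie g}\bM=\CC[\Sigma]$.
\end{thm*}

\begin{cor*}[\textbf C]
Any product \eqref{eq:M} is decomposed into indecomposable summands by the following two steps.
\begin{enumerate}
\item For each $S$, the product of the thin factors of class $S$ is semisimple. Decompose it by Theorem B(ii).
\item If a thick factor $\bL$ occurs exactly $a$ times, decompose $\bL^{\otimes a}$ into the modules $\Sch_\beta\bL$ by Schur--Weyl duality.
\end{enumerate}
Each resulting summand has endomorphism ring $\CC$. In particular a product of two factors is indecomposable, except in two cases. If the factors are thin of the same class, it is semisimple. If they are thick and isomorphic, it is the sum of an indecomposable symmetric square and an indecomposable exterior square.
\end{cor*}

For bounded $\lambda$, the dichotomy of \cite[Theorem B]{PZ} is the case of two factors, one of them weight multiplicity-free and hence thin.

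The finitary Lie algebras $\lie o(\VV\oplus\VV_*)$ and $\lie{sp}(\VV\oplus\VV_*)$ contain $\gl(\infty)$, so weights and large annihilators make sense for them. In the orthogonal case we allow half-integral weights.

\begin{thm*}[\textbf D]
Let $(\lie g,G)$ be $(\lie o(\VV\oplus\VV_*),\mathrm O(W))$ or $(\lie{sp}(\VV\oplus\VV_*),\mathrm{Sp}(W))$. Consider the integrable weight $\lie g$-modules with large annihilators such that, for every weight $\mu$, the function $\mu+k/2$ has type $\bd$ and values in $\{0,\dots,k\}$. Their category is equivalent to a Serre subcategory of the $G$-sheaves on $Y$. Every finitely generated integrable weight $\lie g$-module with large annihilators is noetherian.
\end{thm*}

\subsection{Examples}

\subsubsection{Tensor modules}
For $r=1$ we have $Y=G/P$, so $G$-sheaves are rational $P$-modules and finitely generated objects have finite length. Take $k=2$ and $d_1=1$. Then $\Gamma(\cO)=\bD$, and the cotangent sheaf of $\PP^1$ goes to $\sl(\infty)\otimes\bD$. The Euler sequence becomes the twist by $\bD$ of the nonsplit sequence $0\to\sl(\infty)\to\gl(\infty)\to\CC\to0$.

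The module $\sl(\infty)\otimes\bD$ is thick. Hence $\End(\sl(\infty)^{\otimes m})=\CC[S_m]$, and every $\Sch_\beta(\sl(\infty))$ is indecomposable.

\subsubsection{Complementary Fock modules}
Let $r\ge2$ and $\bM=\bigwedge^{I_1}\VV\otimes\dots\otimes\bigwedge^{I_r}\VV$. Then $Y=(\PP^{r-1})^r$, the orbit of $y$ is open, $H=Q$ is a torus and $\rho$ is trivial. The submodule $\Gamma(\cO_Y)\subset\bM$ contains the product of the highest weight vectors. This vector generates $\bM$, because $r$-tuples of complementary subspaces are dense in $\Gr(n,V_n)^r$. So $\bM=\Gamma(\cO_Y)$, and
\[
\{\text{submodules of }\bM\}\longleftrightarrow\{\GL(r)\text{-stable closed subschemes of }(\PP^{r-1})^r\}.
\]
By \eqref{eq:adj} and Theorem A, $\bM$ is injective in $\cC$. For $r=2$ the nonzero submodules correspond to the powers of the ideal of the diagonal, which gives the filtration of \cite[Theorem 1.1]{Se}. For $r=4$ each value of the cross-ratio of four collinear points defines a submodule.

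\subsubsection{Two Fock modules in general position}
Let $r=4$ and $\bM=\bigwedge^{I_1\cup I_2}\VV\otimes\bigwedge^{I_1\cup I_3}\VV$. Then $k=2$, $\bd=(2,1,1,0)$ and $Y=\PP^1\times\PP^1$. Every $G$-sheaf is polynomial, and $\bM$ corresponds to the sheaf of functions with poles on the diagonal $\Delta$. Its proper nonzero submodules are the $\Gamma(\cO(t\Delta))$ with $t\in\ZZ$; compare \cite[3.4.5]{PZ}.

\subsubsection{A non-example}\label{ex:non}
Let $\II=\ZZ_{>0}$ and let $\bN$ be any integrable module generated by a vector $v$ of weight $\nu$. Choose a rapidly decreasing weight $\lambda$ such that $\mu=\nu-\lambda$ is increasing and
\[
E_{i+1,i}^{\lambda_i-\lambda_{i+1}+1}v=0=E_{i,i+1}^{\mu_{i+1}-\mu_i+1}v\qquad\text{for all }i.
\]
Over $\gl(n)$, these relations and the weight of the generator present the tensor product of the simple modules with highest weight $\lambda$ and lowest weight $\mu$ \cite{PRV}, \cite[\S23.3]{Lu}. So $v_\lambda\otimes v_\mu\mapsto v$ defines a surjection $\bL(\lambda)\otimes\bL(\mu)\to\bN$. There are simple integrable weight modules with no highest weight \cite[Example 3]{DP}. Thus Theorem B(ii) fails for unbounded weights.

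\section{Transition maps}

\subsection{Skew Howe duality}\label{ss:howe}
By \cite[Theorem 4.1.1]{Ho},
\[
\Lambda_n=\bigoplus_\beta\Sch_{\beta'}V_n\otimes\Sch_\beta W,
\]
where $\beta$ runs over partitions with at most $k$ rows and $nr$ columns, and $\beta'$ is the transpose. The simple $\lie g_n$-modules that occur are those whose weights take values in $[0,k]$.

Call a rational $G$-module \emph{$n$-small} if all its simple constituents occur in $\Lambda_n^*$. Equivalently, its weights lie in $[-nr,0]^k$. Put $\Theta_n(B)=(\Lambda_n\otimes B)^G$. The decomposition gives the following two facts.
\begin{itemize}
\item[(H1)] The functor $\Theta_n$ is exact and kills the simple modules that are not $n$-small. It is an equivalence from $n$-small modules to direct sums of simple $\lie g_n$-modules occurring in $\Lambda_n$.
\item[(H2)] If $B$ is $n$-small and $B'$ is arbitrary, then $\Hom_G(B,B')=\Hom_{\lie g_n}(\Theta_nB,\Theta_nB')$.
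\end{itemize}
Let $\lie l_{n,t}=\lie l_n\cap\lie g_{n+t}\cong\gl(t)^{\oplus r}$.

\begin{lem}\label{lem:eigen}
The $\chi$-eigenspace of $\lie l_{n,t}$ in $\Lambda_{n+t}$ is the subspace $\Lambda_n\otimes R_t^*$ of $\Lambda_n\otimes Z^{\otimes t}$. Hence the $\chi$-eigenspace in $\Theta_{n+t}(B)$ is $\Theta_n(R_t^*\otimes B)$.
\end{lem}
\begin{proof}
Write $\Lambda_{n+t}=\Lambda_n\otimes\bigotimes_s\bigwedge(\CC^t\otimes W)$. By skew Howe duality, the eigenspace of $\gl(t)$ with character $d_s\operatorname{tr}$ in $\bigwedge(\CC^t\otimes W)$ is a simple $\GL(W)$-module. It contains the top exterior power of $\CC^t\otimes W^{(s)}$ for every $W^{(s)}\in\Gr(d_s,W)$, so it is the sum of these lines. The product of these lines over $s$ is $\ell_y^{\otimes t}$, where $y=(W^{(s)})$.
\end{proof}

\subsection{Direct systems and graded modules}
A graded module $N$ is \emph{small} if each $N_n$ is $n$-small. Since $\Lambda_n\otimes Z\subset\Lambda_{n+1}$, the tensor product of $R_1$ with an $n$-small module is $(n+1)$-small. So for any graded module $N$, the largest $n$-small submodules of the $N_n$ form a graded submodule $N^\sm$. The functor $N\mapsto N^\sm$ is exact, and $\Phi(N)=\Phi(N^\sm)$.

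\begin{defn}
An \emph{admissible system} consists of $\lie g_n$-modules $M_n$, $n\ge0$, each a direct sum of simple modules occurring in $\Lambda_n$, and $\lie g_n$-linear maps $M_n\to M_{n+1}$. We require that $\lie l_{n,t}$ act by $\chi$ on the image of $M_n$ in $M_{n+t}$, for all $n$ and $t$.
\end{defn}
The limit of an admissible system lies in $\cC^k_\bd$.

\begin{prop}\label{prop:systems}
The functor $N\mapsto(\Theta_nN_n)_n$ is an equivalence from small graded modules to admissible systems. For small $N$ we have $\Phi(N)=0$ if and only if $N$ is torsion.
\end{prop}
\begin{proof}
By (H1), giving the modules $M_n$ amounts to giving $n$-small modules $N_n$ with $M_n=\Theta_nN_n$. By Lemma \ref{lem:eigen}, the condition for $t=1$ says that the transition map takes values in $\Theta_n(Z\otimes N_{n+1})$. By (H2) it comes from a unique $G$-map $N_n\to Z\otimes N_{n+1}$, that is, from a map $R_1\otimes N_n\to N_{n+1}$. These maps make $N=\bigoplus N_n$ a module over the tensor algebra of $R_1$.

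The composite $M_n\to M_{n+t}$ is obtained by applying $\Theta_n$ to the iterate $N_n\to Z^{\otimes t}\otimes N_{n+t}$. By Lemma \ref{lem:eigen} and (H2), its image lies in the $\chi$-eigenspace if and only if the iterate takes values in $R_t^*\otimes N_{n+t}$. This holds for all $n,t$ exactly when the action factors through $R$. By (H2) again, morphisms of systems are the $R$-linear $G$-maps.

Finally let $B\subset N_n$ be a finite-dimensional $G$-submodule. By (H2), $\Theta_nB$ maps to zero in $M_{n+t}$ if and only if $R_tB=0$. This gives the last assertion.
\end{proof}

In particular, if the transition maps are injective then $N$ has no nonzero torsion submodule, and $N\subset\Gamma_*\widetilde N$.

\section{Localization of $\gl(\infty)$-modules}

\subsection{The equivalence}\label{ss:equiv}
For a $G$-sheaf $\cF$ let $\cF^\sm\subset\cF$ be the sheaf associated with $(\Gamma_*\cF)^\sm$. By Serre's theorem $(\widetilde N)^\sm=\widetilde{N^\sm}$, and $\cF\mapsto\cF^\sm$ is an exact subfunctor of the identity. Call $\cF$ \emph{small} if $\cF^\sm=\cF$. Small sheaves form a Serre subcategory, and $\cF^\sm$ is the largest small subsheaf of $\cF$.

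\begin{prop}\label{prop:equiv}
The functor $\Gamma$ is exact and $\Gamma(\cF)=\Gamma(\cF^\sm)$. It is an equivalence from small sheaves to $\cC^k_\bd$, and coherent sheaves correspond to finitely generated modules.
\end{prop}
\begin{proof}
The functor $\Phi$ is exact and kills torsion modules. Hence $\Gamma(\widetilde N)=\Phi(N)$ for every graded module $N$, and the first two claims follow.

For $\bM\in\cC^k_\bd$, the $\chi$-eigenspaces $M_n$ of $\lie l_n$ form an admissible system with limit $\bM$. Let $N(\bM)$ be the corresponding small graded module and $\operatorname{Loc}\bM$ its sheaf. Then $\Gamma(\operatorname{Loc}\bM)=\Phi(N(\bM))=\bM$.

Conversely let $N$ be small. The maps $\Theta_nN_n\to\Phi(N)$ land in the $\chi$-eigenspaces, so they define a natural map $N\to N(\Phi N)$. Applying $\Phi$ turns it into an isomorphism. By Proposition \ref{prop:systems} its kernel and cokernel are torsion. Thus $\widetilde N\cong\operatorname{Loc}\Gamma(\widetilde N)$ naturally.

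Coherent sheaves and finitely generated modules are both characterized as the objects that are not directed unions of proper subobjects.
\end{proof}

\begin{lem}\label{lem:poly}
\begin{enumerate}
\item Suppose every component of $y$ is spanned by basis vectors. Let $\cF$ be small and let $\alpha$ be a weight of $\cF|_y$. Then $\alpha_p\ge0$ if $w_p$ lies in all components of $y$, and $\alpha_p\le0$ if it lies in none.
\item A $G$-sheaf is small if and only if it is polynomial.
\end{enumerate}
\end{lem}
\begin{proof}
If $\cF=\widetilde N$ with $N$ small, then $\cF|_y$ is a quotient of $\bigoplus_nN_n\otimes\ell_y^{n}$. The weights of $N_n$ lie in $[-nr,0]^k$, which gives (i). Applying (i) at $y_0$ to the coherent subsheaves shows that small sheaves are polynomial.

Conversely let $\cF$ be coherent and polynomial. By the graded Nakayama lemma, $\cF(\Omega)$ is generated over $\cO(\Omega)$ by weight vectors lifting a basis of $\cF|_{y_0}$. By \eqref{eq:inj}, every weight $\gamma$ of $H^0(Y,\cF(n))$ is $\alpha-n\varpi$ plus a sum of positive roots, where $\alpha$ is a weight of $\cF|_{y_0}$. Thus
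\[
\gamma_1\ge\alpha_1-n\varpi_1,\qquad\gamma_k\le\alpha_k-n\varpi_k.
\]
Either $\varpi_1<r$, or $\varpi_1=r$ and $\alpha_1\ge0$. Either $\varpi_k>0$, or $\varpi_k=0$ and $\alpha_k\le0$. So for $n\gg0$ all these weights satisfy $\gamma_1\ge-nr$ and $\gamma_k\le0$. By Weyl group symmetry $H^0(Y,\cF(n))$ is $n$-small for $n\gg0$. Hence $\cF$ is small, and so is any sum of such sheaves.
\end{proof}

\subsection{Direct images from an orbit}
Let $y\in Y$ have stabilizer $H$, and let $0\ne z\in\ell_y$. Put $\bF_y=\varinjlim\Lambda_n\otimes\ell_y^{-n}$, with the injective transition maps $a\otimes z^{-n}\mapsto(a\otimes z)\otimes z^{-n-1}$. It carries commuting actions of $\lie g$ and $H$.

\begin{lem}\label{lem:orbit}
For every rational $H$-module $A$ we have $\Gamma(\cJ_y(A))=(\bF_y\otimes A)^H$. In particular $\Gamma(\cJ_y(\Ind_{H'}^HB))=(\bF_y\otimes B)^{H'}$ for a closed subgroup $H'\subset H$ and a rational $H'$-module $B$.
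\end{lem}
\begin{proof}
We have $H^0(Y,\cJ_y(A)(n))=\Ind_H^G(\ell_y^{-n}\otimes A)$. By Frobenius reciprocity, evaluation at $y$ identifies $\Theta_n$ of this module with $(\Lambda_n\otimes\ell_y^{-n}\otimes A)^H$. The section $\sum z_b\otimes z_b^*$ takes the value $z\otimes z^{-1}$ at $y$, so the transition maps agree. The second claim is Frobenius reciprocity again.
\end{proof}

Now suppose that $W=\bigoplus_{S\subset\interval r}W_S$ and that $y$ has components $\bigoplus_{S\ni s}W_S$. Since $\bigcap_{s\in S}W^{(s)}=\bigoplus_{S'\supset S}W_{S'}$, we have
\begin{equation}\label{eq:H}
H=U\rtimes K,\qquad K=\prod_S\GL(W_S),\qquad
\lie u=\operatorname{Lie}U=\bigoplus_{S\subsetneq S'}\Hom(W_S,W_{S'}).
\end{equation}
Call a simple $K$-module \emph{polynomial} if it is a polynomial representation of both $\GL(W_{\interval r})$ and $\GL(W_\emptyset^*)$. For a rational $K$-module $A$, let $A^\pol$ be the sum of its polynomial simple submodules.

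\begin{lem}\label{lem:fibre}
For a rational $H$-module $A$, the fibre of $\cJ_y(A)^\sm$ at $y$ is $A^\pol$.
\end{lem}
\begin{proof}
Denote this fibre by $A'$. It is an $H$-submodule of $A$, and $A'\subset A^\pol$ by Lemma \ref{lem:poly}(i). The functor $\cJ_y$ is exact up to cokernels that vanish on $Gy$, and $\cF\mapsto\cF^\sm$ is exact. Hence $A\mapsto A'$ is exact. It therefore suffices to prove $\sigma'=\sigma$ for a simple polynomial $K$-module $\sigma=\boxtimes\,\sigma_S$, with $U$ acting trivially.

The space $(\Lambda_n\otimes\ell_y^{-n}\otimes\sigma)^K$ is the tensor product over $S$ of the spaces
\[
\Bigl({\textstyle\bigwedge}(V_n\otimes W_S)\otimes{\det}^{-n\#S}\otimes\sigma_S\Bigr)^{\GL(W_S)}.
\]
For $n\gg0$ the weights of $\det^{-n\#S}\otimes\sigma_S$ have coordinates in $[-nr,0]$, so all these spaces are nonzero. By Lemma \ref{lem:orbit}, $\Gamma(\cJ_y(\Ind_K^H\sigma))\ne0$. Thus $(\Ind_K^H\sigma)'$ is nonzero, and it contains the simple socle $\sigma$ of $\Ind_K^H\sigma$. By exactness $\sigma'=\sigma\cap(\Ind_K^H\sigma)'=\sigma$.
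\end{proof}

\subsection{Simple modules and multiplicities}
Let $\cI$ be the ideal sheaf of the closed orbit $O_0$.

\begin{prop}\label{prop:simple}
If $\lambda$ has type $\bd$ and values in $[0,k]$, then $\bL(\lambda)\cong\Gamma(\cJ_{y_0}(\rho(\lambda)))$. Every simple object of $\cC^k_\bd$ is of this form.
\end{prop}
\begin{proof}
A simple $G$-sheaf $\cF$ is coherent and its support contains $O_0$. So $\cI\cF\ne\cF$, whence $\cI\cF=0$. Therefore $\cF=\cJ_{y_0}(\sigma)$ for a simple $P$-module $\sigma$.

Take $L_n(\lambda)$ for large $n$ and $0$ for small $n$. This is an admissible system with injective maps. Its graded module has $N_n=(\Sch_{c(\lambda)+n\varpi}W)^*$ for large $n$. The sheaf $\widetilde N$ is simple, say $\widetilde N=\cJ_{y_0}(\sigma)$, and $N_n\subset\Ind_P^G(\ell_{y_0}^{-n}\otimes\sigma)$. By Frobenius reciprocity $\ell_{y_0}^n\otimes\sigma^*$ is a simple $P$-submodule of $\Sch_{c(\lambda)+n\varpi}W$, so it contains the highest weight vector. Hence $\sigma=\rho(\lambda)$.

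Conversely let $\cJ_{y_0}(\sigma)$ be simple and polynomial, and let $c$ be the highest weight of $\sigma^*$. Then $c_p\ge c_{p+1}$ whenever $\varpi_p=\varpi_{p+1}$. Also $c_p\le0$ if $\varpi_p=r$, and $c_p\ge0$ if $\varpi_p=0$. So for some large $n$, $\beta=c+n\varpi$ is a partition with at most $nr$ columns. Let $\lambda$ be $\beta'$ on $X_n$, in any order, and $d_s$ on $I_s\setminus X_n$. Then $c(\lambda)=c$.
\end{proof}

\begin{lem}\label{lem:mult}
Let $(M_n)$ be an admissible system with injective maps and limit $\bM$. If $\nu$ has type $\bd$, then $[M_n:L_n(\nu)]$ is eventually nondecreasing and tends to $[\bM:\bL(\nu)]$.
\end{lem}
\begin{proof}
We may assume $0\le\nu\le k$, as otherwise both sides vanish for large $n$. Put $c=c(\nu)$. Let $\Psi(\cF)$ be the space of vectors of weight $-c$ in $\cF(\Omega)$ fixed by the lower unitriangular matrices. Then
\[
\Psi(\widetilde N)=\varinjlim_n\Hom_G\bigl((\Sch_{c+n\varpi}W)^*,N_n\bigr),
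\]
where the maps multiply lowest weight vectors by $f$. This is exact in $N$ and kills torsion modules, so $\Psi$ is exact. If $N\subset\Gamma_*\widetilde N$, the maps are injective by \eqref{eq:inj}. Thus the sequence in the lemma is eventually nondecreasing with limit $\dim\Psi(\operatorname{Loc}\bM)$.

In particular $\Psi$ has dimension $1$ on $\operatorname{Loc}\bL(\nu)$ and vanishes on the other simple small sheaves. So $[\Gamma\cF:\bL(\nu)]\le\dim\Psi(\cF)$ for small $\cF$, with equality if $\cF$ has finite length. Suppose $\cF$ is coherent. Every weight of $(\cI^t\cF)(\Omega)$ is a weight of $\cF|_{y_0}$ plus at least $t$ positive roots, so $\Psi(\cI^t\cF)=0$ for $t\gg0$. As $\cF/\cI^t\cF$ has finite length, equality holds for $\cF$. The general case follows by taking the union of the coherent subsheaves.
\end{proof}

\subsection{Tensor products}

\begin{prop}\label{prop:tensor}
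In the notation of \ref{ss:config}, put $A=\Ind_Q^H\rho$. Then
\[
\bM\cong\Gamma(\cJ_y(A)),\qquad \End_{\lie g}\bM\cong\Hom_Q(A^\pol,\rho).
\]
\end{prop}
\begin{proof}
Exterior multiplication gives isomorphisms $\bigotimes_j\bigwedge(V_n\otimes W_j)\to\Lambda_n$ of $\lie g_n\times Q$-modules, and $\ell_y\cong\bigotimes_j\ell_{y_j}$. They intertwine the transition maps up to a sign that depends only on $n$ and the multidegree. The transition maps shift the multidegree by a constant. So the signs can be removed by rescaling the multihomogeneous components, inductively in $n$. Hence $\bF_y\cong\bigotimes_j\bF_{y_j}$ as $\lie g\times Q$-modules. By Lemma \ref{lem:orbit} and Proposition \ref{prop:simple},
\[
\Gamma(\cJ_y(A))=(\bF_y\otimes\rho)^Q\cong\bigotimes_j\bigl(\bF_{y_j}\otimes\rho(\lambda^j)\bigr)^{P_j}\cong\bM.
\]
By Proposition \ref{prop:equiv}, $\End\bM=\Hom_G(\cJ_y(A)^\sm,\cJ_y(A))$. By \eqref{eq:adj} and Lemma \ref{lem:fibre} this equals $\Hom_H(A^\pol,A)=\Hom_Q(A^\pol,\rho)$.
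\end{proof}

\section{Endomorphisms of tensor products}

In this section $\bM$ is a reduced product. We use \eqref{eq:H} and write $Q=U_0\rtimes K_0$, where
\[
K_0=\prod_{j,S}\GL(W_{j,S}),\qquad
\lie u_0=\operatorname{Lie}U_0=\bigoplus_j\bigoplus_{S\subsetneq S'}\Hom(W_{j,S},W_{j,S'}).
\]
Accordingly $\rho=\boxtimes_{j,S}\,\rho_{j,S}$. Because $\min\lambda^j=0$, we have $c_p(\lambda^j)<0$ for $p\le\min_sd^j_s$. Because $\max\lambda^j=k_j$, we have $c_p(\lambda^j)>0$ for $p>\max_sd_s^j$. Hence:
\begin{itemize}
\item[($*$)] $\rho_{j,\interval r}$ is a Schur functor of $W_{j,\interval r}$ whose partition has exactly $\dim W_{j,\interval r}$ rows, and $\rho_{j,\emptyset}$ is a Schur functor of $W_{j,\emptyset}^*$ whose partition has exactly $\dim W_{j,\emptyset}$ rows.
\end{itemize}

\subsection{Reduction to a ring of functions}
For $g=(g_S)\in K$ let $g_S^{aj}\colon W_{j,S}\to W_{a,S}$ be the blocks of $g_S$, and let $\bar g_S^{aj}$ be the blocks of $g_S^{-1}$. Let $\cP=\cO(K)^\pol$, taken for right translations. Then $\cP=\bigotimes_S\cP_S$. Here $\cP_{\interval r}$ is the polynomial ring in the entries of $g_{\interval r}$, $\cP_\emptyset$ is the polynomial ring in the entries of $g_\emptyset^{-1}$, and $\cP_S=\cO(\GL(W_S))$ for all other $S$.

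We write $(g_S^{aj})$ for the ideal of $\cP$ generated by the entries of a block, and put
\[
\lie j=\sum(g_{S'}^{aj})(\bar g_S^{jb}),
\]
summed over all $j$, all $S\subsetneq S'$ in $\cS_j$, and all $a\ne b$. The group $K_0\times K_0$ acts on $\cP$ by left and right translations and preserves all these ideals. Let $C_\rho\subset\cO(K_0)$ be the simple $K_0\times K_0$-module of matrix coefficients of $\rho$. The centre of $K_0$, acting by conjugation, acts trivially on $C_\rho$.

\begin{lem}\label{lem:reduction}
We have $\dim\End_{\lie g}\bM\le[\cP/\lie j:C_\rho]$ whenever the right side is finite.
\end{lem}
\begin{proof}
Write elements of $H$ as $ug$ with $u\in U$ and $g\in K$. The polynomial part, for right translations, of the left $U_0$-invariant functions on $H$ is $\mathcal B=\cO(U_0\backslash U)\otimes\cP$. Thus $A^\pol=(\mathcal B\otimes\rho)^{K_0}$, with invariants taken for left translations. Since $U_0$ acts trivially on $\rho$, Proposition \ref{prop:tensor} gives $\dim\End\bM=[\mathcal B/\lie u_0\mathcal B:C_\rho]$ if this number is finite. Here $\lie u_0$ acts by right translations.

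Let the centre of $K$ act by conjugation. It acts trivially on $C_\rho$ and on $\cP$. Its only invariants in $\cO(U)$ are the constants, as the cocharacter acting on $W_S$ by $t^{\#S}$ contracts $U$. So the multiplicity above equals $[\cP/(\cP\cap\lie u_0\mathcal B):C_\rho]$. It remains to show that $\lie j\subset\lie u_0\mathcal B$.

Take $j,S,S',a,b$ as in the definition of $\lie j$. Let $x\in\Hom(W_{j,S},W_{j,S'})\subset\lie u_0$ be a matrix unit. Let $\xi\in\lie u^*$ be a matrix entry on $\Hom(W_{b,S},W_{a,S'})$. As $a\neq b$, the form $\xi$ vanishes on $\lie u_0$. The variety $U_0\backslash U$ is affine, so some $\phi\in\cO(U_0\backslash U)$ has differential $\xi$ at the base point. We may take $\phi$ to have the same weight as $\xi$ under the centre of $K$.

For $x'\in\Hom(W_S,W_{S'})$, the derivative of $\phi$ along right translation by $x'$ has weight zero. It is therefore the constant $\xi(x')$. Since $ug\exp(tx)=u\exp(t\,gxg^{-1})g$, we obtain
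\[
x\cdot(\phi\otimes F)=\xi(g_{S'}\,x\,g_S^{-1})\,F\qquad(F\in\cP).
\]
The first factor on the right is an entry of $g_{S'}^{aj}$ times an entry of $\bar g_S^{jb}$, and every such product arises in this way.
\end{proof}

\subsection{Counting permutations}

\begin{prop}\label{prop:count}
We have $[\cP/\lie j:C_\rho]\le\#\Sigma$.
\end{prop}
\begin{proof}
Let $T\subset\interval m$ be the set of thick indices. For $j\in T$ let $S_j^-\subsetneq S_j^+$ be the least and greatest elements of $\cS_j$. Put
\[
T_S^+=\{j\in T\mid S\in\cS_j,\ S\ne S_j^-\},\qquad
T_S^-=\{j\in T\mid S\in\cS_j,\ S\ne S_j^+\}.
\]
The indices $j$ with $W_{j,S}\ne0$ are those in $T_S^+\cup T_S^-$ and at most one thin index.

\emph{Step 1: splitting the ideal.} The $C_\rho$-isotypic component of $\cP$ lies in
\[
\lie a=\prod_{j\in T}\Bigl(\sum_a(g_{S_j^+}^{aj})\Bigr)\Bigl(\sum_b(\bar g_{S_j^-}^{jb})\Bigr).
\]
Indeed, the first sum is the unit ideal unless $S_j^+=\interval r$, and the second is the unit ideal unless $S_j^-=\emptyset$. The remaining sums are generated by pairwise disjoint sets of polynomial variables. By ($*$), the isotypic component is homogeneous of positive degree in each of these sets.

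Modulo $\lie j$ only the terms with $a=b$ survive. So $\lie a\subset\lie j+\sum_\pi\lie a_\pi$, where
\[
\lie a_\pi=\prod_{j\in T}(g_{S_j^+}^{\pi(j)j})(\bar g_{S_j^-}^{j\pi(j)})
\]
and $\pi$ runs over the maps $T\to\interval m$ with $S_j^\pm\in\cS_{\pi(j)}$ for all $j$. Such a map takes values in $T$. We extend it by the identity on thin indices. Put
\[
\lie b_\pi=\sum_S\Bigl(\sum_{j\in T_S^+,\ a\ne\pi(j)}(g_S^{aj})+\sum_{j\in T_S^-,\ a\ne\pi(j)}(\bar g_S^{ja})\Bigr).
\]
By the definition of $\lie j$ we have $\lie a_\pi\lie b_\pi\subset\lie j$.

The ideal $\lie a_\pi$ is a tensor product of ideals $\lie a_{\pi,S}\subset\cP_S$, and $\lie b_\pi$ is generated by ideals $\lie b_{\pi,S}\subset\cP_S$. For $S=\emptyset$ or $\interval r$, these two are monomial ideals in disjoint sets of variables. For other $S$ they are comaximal, because a row or column of an invertible matrix generates the unit ideal. In both cases $\lie a_{\pi,S}/\lie a_{\pi,S}\lie b_{\pi,S}$ embeds in $\cP_S/\lie b_{\pi,S}$. Writing $\rho_S=\boxtimes_j\,\rho_{j,S}$, we conclude that
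\begin{equation}\label{eq:count}
[\cP/\lie j:C_\rho]\le\sum_\pi\prod_S[\cP_S/\lie b_{\pi,S}:C_{\rho_S}].
\end{equation}

We claim that each factor in \eqref{eq:count} is at most $1$. We also claim that, if it is nonzero, then $\pi$ permutes the set $\{j\mid S\in\cS_j\}$ and preserves $\dim W_{j,S}$ and the highest weight of $\rho_{j,S}$. In proving this we fix $\pi$ and $S$, and abbreviate $W_{j,S}$ to $W^j$.

\emph{Step 2: the case $S\ne\emptyset,\interval r$.} We may assume that $\lie b_{\pi,S}$ has a zero $g\in\GL(W_S)$. For $j\in T_S^+$ we have $gW^j\subset W^{\pi(j)}$. So $\cS_{\pi(j)}$ contains both $S$ and $S_j^-$, and $\pi(j)\in T_S^+$. As $g$ is injective on $\bigoplus_{j\in T_S^+}W^j$, the map $\pi$ permutes $T_S^+$ and preserves dimensions. The same argument for the action of $g$ on $W_S^*$ applies to $T_S^-$.

Let $\dot\pi$ be the block permutation matrix of $\pi$. Then $\lie b_{\pi,S}$ defines the coset $\dot\pi K'$, where $K'$ is the scheme-theoretic stabilizer of the subspaces $W^j$ for $j\in T_S^+$ and $(W^j)^*$ for $j\in T_S^-$. On $K'$, an off-diagonal block $g^{aj}$ vanishes unless $j\notin T_S^+$ and $a\notin T_S^-$.

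Let $e$ be the indicator function of $T_S^+$ minus that of $T_S^-$. For a block as above, $e(j)\le0\le e(a)$, and equality on either side holds only for a thin index. There is at most one thin index, so $e(j)<e(a)$. The cocharacter acting on $W^j$ by $t^{e(j)}$ is central in $K_0$ and commutes with $\dot\pi$. Conjugation by it contracts $\dot\pi K'$ onto $\dot\pi\prod_j\GL(W^j)$ and acts trivially on $C_{\rho_S}$. So the multiplicity can be computed in $\cO(\dot\pi\prod_j\GL(W^j))$, and the claim follows from the Peter--Weyl theorem.

\emph{Step 3: the cases $S=\interval r$ and $S=\emptyset$.} They are symmetric, so let $S=\interval r$. Then $T_S^-=\emptyset$ and $\pi(T_S^+)\subset T_S^+$. Write $\rho_{j,S}=\Sch_{\beta_j}W^j$. The ring $\cP_S/\lie b_{\pi,S}$ is polynomial in the entries of $g^{\pi(j)j}$ for $j\in T_S^+$ and, if there is a thin index $j_0$, the entries of all $g^{aj_0}$.

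A function in the $C_{\rho_S}$-isotypic component has degree $|\beta_j|>0$ in the $j$-th block row and in the $j$-th block column. Row $j_0$ contains only $g^{j_0j_0}$. Comparing degrees in row and column $j_0$ shows that the blocks $g^{aj_0}$ with $a\ne j_0$ do not occur. Every row must occur, so $\pi$ permutes $T_S^+$. By the Cauchy formula the multiplicity is $1$ if $\beta_{\pi(j)}=\beta_j$ for all $j$, and $0$ otherwise. By ($*$), equality of the partitions implies equality of the dimensions. The claim is proved.

Thus each term of \eqref{eq:count} is at most $1$. If the term of $\pi$ is nonzero, then $\pi$ is a permutation of $\interval m$ preserving $\cS_j$, the dimensions of the $W_{j,S}$ and the highest weights of the $\rho_{j,S}$. These data determine $k_j$, $\bd^j$ and $c(\lambda^j)$. Hence $\pi\in\Sigma$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem A]
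By Proposition \ref{prop:equiv} and Lemma \ref{lem:poly}, only the statement on $\Ext$ remains. The inclusion of small sheaves into $G$-sheaves has the exact right adjoint $\cF\mapsto\cF^\sm$. This functor takes an injective resolution of a small sheaf to an injective resolution among small sheaves. So $\Ext$ between small sheaves is the same in both categories.

It now suffices to construct an exact left adjoint to the inclusion $\cC^k_\bd\subset\cC_\bd$, for then the inclusion preserves injective resolutions. Let $\bM\in\cC_\bd$ and let $M_n$ be the $\chi$-eigenspace of $\lie l_n$. Let $M_n''$ be the sum of the simple $\lie g_n$-submodules of $M_n$ that have a weight with a value outside $[0,k]$. The projection of $M_n''$ to $M_{n+1}/M_{n+1}''$ is $\lie g_n$-linear, so it vanishes. Hence $\bM''=\bigcup M_n''$ is a submodule, and $\bM/\bM''$ is the largest quotient of $\bM$ in $\cC^k_\bd$. For $\bN\subset\bM$ we have $\bN''=\bN\cap\bM''$. So the left adjoint $\bM\mapsto\bM/\bM''$ preserves injections, and it is exact.
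\end{proof}

\begin{proof}[Proof of Corollary A]
By Lemma \ref{lem:bounded}, items (i) and (ii) reduce to $\cC^k_\bd$. Coherent sheaves are noetherian. For coherent $G$-sheaves we have $\Ext^i_G=(\Ext^i_Y)^G$, as $G$ is reductive. Since $Y$ is smooth and projective, these spaces are finite dimensional and vanish for $i>\dim Y$. This proves (i), and (ii) is Proposition \ref{prop:simple}.

The ``if'' part of (iii) is clear. For the converse we may assume that the module is generated by a vector $v$ of weight $\nu$ with $\lie k_nv=0$. After twisting by $\bD$ we may assume that all weights are nonnegative, and after refining the blocks that $r\ge2$. Let $(J_t)$ be the partition of $\II$ into the singletons of $X_n$ and the sets $I_s\setminus X_n$. Let $\nu_t$ be the value of $\nu$ on $J_t$, and let
\[
u=\bigotimes_tv_{\varepsilon_{J_t}}^{\otimes\nu_t}\in\bigotimes_t\bL(\varepsilon_{J_t})^{\otimes\nu_t}.
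\]
For $n'>n$, the map $g\mapsto gv$ on $\GL(V_{n'})$ is polynomial in the entries of $g$. Under right multiplication by $\prod_t\GL(J_t\cap X_{n'})$ it transforms by the character $\prod_t\det^{\nu_t}$. By the first fundamental theorem for $\mathrm{SL}$, it is a polynomial of multidegree $(\nu_t)$ in the maximal minors of the corresponding groups of columns. That is, $gv$ is a linear function of $gu$. So the annihilator of $u$ in $\cU(\lie g_{n'})$ kills $v$, and $\cU(\lie g)v$ is a quotient of $\cU(\lie g)u$.

For (iv), first let $r\le3$. Then $G$ has finitely many orbits on $Y$, by Gabriel's theorem for the quiver $D_4$. An indecomposable injective is the injective hull of each of its nonzero submodules. After a twist it contains $\Gamma(\cF)$ for some nonzero coherent polynomial $\cF$. Choose an associated point of $\cF$ with minimal closure. This closure is an orbit closure $\overline{Gy}$. The sections killed by its ideal form a nonzero torsion-free sheaf $\cF'$ on $\overline{Gy}$, so $\cF'\subset\cJ_y(\cF'|_y)$. If $\sigma\subset\cF'|_y$ is a simple submodule, then $\cF'\cap\cJ_y(\sigma)\ne0$. Any two nonzero $G$-subsheaves of $\cJ_y(\sigma)$ agree on $Gy$, so they have nonzero intersection. Our injective is therefore the hull of $\Gamma(\cJ_y(\sigma))$. There are countably many choices for the twist, $k$, $\bd$, $Gy$ and $\sigma$.

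If $r\ge4$, then $\GL(2)$ has uncountably many orbits $O$ on $(\PP^1)^r$. Any two nonzero subsheaves of $\cO_{\overline O}$ have nonzero intersection, and each has support $\overline O$. So the injective hulls of the modules $\Gamma(\cO_{\overline O})$ are indecomposable and pairwise nonisomorphic.
\end{proof}

\begin{proof}[Proof of Theorem B]
Item (i) follows from Proposition \ref{prop:tensor} and Theorem A. Item (ii) follows from Proposition \ref{prop:simple} and Lemma \ref{lem:mult}, applied to the system $\bigotimes_jL_n(\lambda^j)$ with its first terms replaced by zero.

The components of $y$ are nested exactly when $\bigcup_j\cS_j$ is a chain. In that case $Gy=O_0$, and the coherent $G$-subsheaves of $\cJ_y(\Ind_Q^H\rho)$ are homogeneous bundles on $O_0$, which have finite length. Otherwise every nonzero $G$-subsheaf has support $\overline{Gy}\ne O_0$, so none is simple.
\end{proof}

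\begin{proof}[Proof of Theorem C]
The factors of $\bM$ are infinite dimensional, so the elements of $\Sigma$ act by linearly independent endomorphisms. By Lemma \ref{lem:reduction} and Proposition \ref{prop:count}, $\dim\End\bM\le\#\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary C]
For a product of thin factors of class $S$ we have $d_s=k$ for $s\in S$ and $d_s=0$ otherwise. So $Y$ is a point and $\cC^k_\bd$ is semisimple. Each of its simple objects is, up to a twist by a power of $\bD$, trivial or thin of class $S$. Hence the first step writes $\bM$ as a direct sum of twists of reduced products. The second step splits a reduced product by primitive idempotents $e\in\CC[\Sigma]$. By Theorem C each summand has endomorphism ring $e\,\CC[\Sigma]\,e=\CC$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\lie g_n$ be $\lie o(V_n\oplus V_n^*)$ or $\lie{sp}(V_n\oplus V_n^*)$. It acts on $\Lambda_n$ by even operators commuting with $G$, and the action of $\gl(V_n)$ is the previous one shifted by $-\frac k2\operatorname{tr}$. We shift $\chi$ in the same way. By skew Howe duality for these pairs \cite[\S3.8]{Ho}, the decomposition of $\Lambda_n$ is multiplicity free and pairs the simple $G$-modules that occur bijectively with the simple finite-dimensional $\lie g_n$-modules whose weights take values in $\{-k/2,-k/2+1,\dots,k/2\}$.

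Define $n$-small modules again by their occurrence in $\Lambda_n^*$. Then (H1) and (H2) hold. Lemma \ref{lem:eigen} is unchanged, since its first assertion does not involve $G$. Apart from these facts, Propositions \ref{prop:systems} and \ref{prop:equiv} use only Serre's theorem and the reductivity of $G$. So the category in the theorem is equivalent to that of small $G$-sheaves, and its finitely generated objects are noetherian.

It remains to extend Lemma \ref{lem:bounded}, which will place each module generated by a weight vector $v$ in one of these categories. Take $n$ and $e$ as in its proof. Let $\lie a$ be the sum of the root spaces on which $E_{ii}$ has positive eigenvalue. Let $\lie z\subset\lie a$ be the root space of $2\varepsilon_i$, which is zero in the orthogonal case. Then $\lie z$ is central in $\lie a$, and $\lie a/\lie z$ is abelian. The earlier argument, with $2(nr+r)$ summands, bounds the eigenvalues of $E_{ii}$ on $\cU(\lie a)v/\lie z\,\cU(\lie a)v$ independently of $i$. Since $\lie z^e$ kills $\cU(\lie a)v$, they are also bounded on $\cU(\lie a)v$ independently of $i$. The PBW theorem completes the proof.
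\end{proof}

\end{document}
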